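\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\BC}{\mathcal B}
\newcommand{\DC}{\mathcal D}
\newcommand{\EC}{\mathcal E}
\newcommand{\GC}{\mathcal G}
\newcommand{\WC}{\mathcal W}
\newcommand{\dr}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\varf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The second term in the Berezin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi_\mu$ be the spectral projection of a first order elliptic
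operator on a closed $n$-dimensional manifold, $B$ be a self-adjoint
pseudodifferential operator of order zero and $\varf$ be a convex
function. We prove that the difference between the two sides of the
Berezin inequality is asymptotic to $\mu^{n-1}$ times an explicit
integral along the Hamiltonian flow. For every flow this is true in the
mean, and we determine exactly the sequences of $\mu$ along which it is
true pointwise. If the periodic trajectories have measure zero, all
sequences are allowed. We also obtain a trace formula for
non-self-adjoint operators, and extend the strong Szeg\H o theorem from
Zoll manifolds to all closed Riemannian manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $M$ be a compact $C^\infty$-manifold of dimension $n\geq2$ without
boundary, $H$ be the space of square integrable half-densities on $M$
and $\Psi^k$ be the class of classical pseudodifferential operators of
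order $k$. Fix a positive elliptic operator $A\in\Psi^1$. We write
$\Pi=\Pi_\mu$ for its spectral projection onto $[0,\mu)$ and
$B_\mu:=\left.\Pi B\right|_{\Pi H}$. If $B\in\Psi^0$ is self-adjoint and
$\varf$ is convex, the Berezin inequality \cite{B} states that
\begin{equation}\label{1}
\Tr\Pi\varf(B)-\Tr\varf(B_\mu)\ \geq\ 0\,.
\end{equation}
Both traces are of order $\mu^n$. Laptev and Safarov \cite{LS} showed
that their difference is $O(\mu^{n-1})$ when $\varf''$ is bounded. Later
Safarov \cite{Sa} deduced from the G\aa rding inequality a one-sided
estimate with the same remainder for non-self-adjoint $B$. These results
give the order of the second term in the Szeg\H o limit theorem, but
they do not give the term itself.

On the circle the second term is the subject of the strong Szeg\H o
theorem \cite{Sz}. Its analogue for general functions of Wiener--Hopf
operators was found by Widom \cite{W2}; see \cite{So} for nonsmooth
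functions. On closed manifolds of higher dimension, as far as we know,
it has been computed in two situations. One is the flat torus \cite{L},
where $B_\mu$ is a multilevel Toeplitz matrix. The other is that of a
periodic Hamiltonian flow, which was treated by Okikiolu \cite{O},
Guillemin and Okikiolu \cite{GO}, Laptev, Robert and Safarov \cite{LRS}
and Gioev \cite{G}. There $B$ is expanded in a Fourier series whose
terms shift the eigenvalue clusters of $A$. A general metric has neither
structure. Even for $\varf(s)=s^2$, the parallel question about
multidimensional Schr\"odinger operators is stated as an open problem in
\cite{DL}.

Our purpose is to find the second term for an arbitrary $A$. Let $a$ be
the principal symbol of $A$, $X:=\{a=1\}\subset T^*M$ and $\Phi^t$ be
the Hamiltonian flow of $a$ on $X$. Define the invariant measure $m$ on
$X$ by $(2\pi)^{-n}\dr x\,\dr\xi=a^{n-1}\dr a\,\dr m$. Let $b$ be the
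principal symbol of $B$ restricted to $X$, and $b_t:=b\circ\Phi^t$. We
prove that
\begin{equation}\label{2}
\Tr\Pi\varf(B)-\Tr\varf(B_\mu)\ =\ \mu^{n-1}\,\WC(\varf;b)+o(\mu^{n-1})\,,
\end{equation}
where
\begin{gather}\label{3}
\WC(\varf;b):=\frac1{4\pi}\int_\R\int_X U_\varf(b,b_t)\,\dr m\,\frac{\dr t}{t^2}\,,\\
U_\varf(s_0,s_1):=\int_0^1
\frac{(1-\theta)\varf(s_0)+\theta\varf(s_1)-\varf((1-\theta)s_0+\theta s_1)}
{\theta(1-\theta)}\,\dr\theta\,.\notag
\end{gather}
No smoothness of $\varf$ is needed, and the remainder is uniform over
all convex functions with a given Lipschitz constant. For
non-self-adjoint $B$ the same formula holds with holomorphic $\varf$.

Periodic trajectories do not enter the coefficient in any special way.
Their only effect is that (\ref{2}) may fail when $\mu$ splits a cluster
of eigenvalues. Theorem~\ref{T6} gives a necessary and sufficient
condition on a sequence of values of $\mu$. It follows that (\ref{2})
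always holds in the mean over unit intervals, and holds without
restrictions on $\mu$ if the periodic points have measure zero. In
Theorem~\ref{T9} we obtain the strong Szeg\H o theorem on every closed
Riemannian manifold, for all bounded measurable real exponents. As on
the circle \cite{GI}, the limit is finite precisely on the class
$H^{1/2}$. We do not consider manifolds with boundary, and we do not
determine the limit distribution of the eigenvalues of a non-normal
$B_\mu$.

The proof uses only the leading term of the Weyl formula. We split an
operator into a part which raises the energy, a part which lowers it and
a part which almost preserves it. This gives a factorization of the
determinant and reduces its second term to the trace of a commutator.
For Toeplitz matrices such an argument is due to Widom \cite{W1} and
rests on the trace formula of Helton and Howe \cite{HH}. Toeplitz
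operators associated with flows were studied in \cite{CMX}, and the
relation between matrix elements of $B$ and the spectrum of the flow in
\cite{Z}.

\section{The Widom functional}\label{S2}

Let $L$ be the self-adjoint operator in $L_2(X,m)$ such that
$u_t=e^{itL}u$. On smooth functions $Lu=-i\dot u$, where the dot denotes
the derivative along the flow. Since $m$ is invariant,
\begin{equation}\label{4}
\int_X(\eta(L)u)\,v\,\dr m=\int_Xu\,(\eta(-L)v)\,\dr m
\end{equation}
for bounded Borel functions $\eta$. There is no complex conjugation in
(\ref{4}), nor in the definition
\begin{equation}\label{5}
\EC(c):=\frac1{8\pi}\int_\R\int_X(c_t-c)^2\,\dr m\,\frac{\dr t}{t^2}
=\frac14\int_Xc\,|L|c\,\dr m\,,\qquad c\in C^\infty(X)\,.
\end{equation}
The two expressions agree because
$\int_\R(2-2\cos\om t)\,t^{-2}\,\dr t=2\pi|\om|$.

We have $|U_f(s_0,s_1)|\leq\frac12|s_1-s_0|^2\sup|f''|$, the supremum
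being taken over the segment $[s_0,s_1]$. Hence (\ref{3}) converges
absolutely when $b$ is smooth and $f$ is holomorphic or of class $C^2$
near the convex hull of $b(X)$.

\begin{lemma}\label{L1}
Let $b\in C^\infty(X)$.
\begin{enumerate}
\item[(i)] If $\re b>0$ then $\WC(-\log;b)=\EC(\log b)$.
\item[(ii)] If $b$ is real then $\WC(|\cdot-x|;b)$ is a finite,
continuous, compactly supported function of $x\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$ and $u\in\R$,
$$
\frac{\dr}{\dr u}\,U_{-\log}(s,se^u)
=\int_0^1\frac{e^u-1}{1-\theta+\theta e^u}\,\dr\theta=u\,.
$$
Thus $U_{-\log}(s_0,s_1)=\frac12(\log s_1-\log s_0)^2$ for positive
$s_0,s_1$ and, by analytic continuation, in the right half-plane. This
proves (i).

The function $U_{|\cdot-x|}(s_0,s_1)$ is continuous in $x$, lies between
$0$ and $2|s_1-s_0|$, and vanishes unless $x$ is between $s_0$ and
$s_1$. Therefore the part of (\ref{3}) with $|t|\geq\tau>0$ is
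continuous in $x$, and it remains to estimate the part with $|t|<\tau$.
Take a smooth nondecreasing function $\psi$ such that
$|\psi|\leq2\delta$ and $\psi'=1$ on $[x-\delta,x+\delta]$. Then
$$
\int_{|b-x|\leq\delta}\dot b^2\,\dr m\leq\int_X\psi'(b)\,\dot b^2\,\dr m
=-\int_X\psi(b)\,\ddot b\,\dr m=O(\delta)\,.
$$
Applying this with $\delta=|t|\sup|\dot b|$, we obtain
$$
\int_XU_{|\cdot-x|}(b,b_t)\,\dr m
\leq2|t|\int_{|b-x|\leq\delta}|\dot b|\,\dr m+O(t^2)=O(|t|^{3/2})
$$
uniformly in $x$. So the remaining part is $O(\tau^{1/2})$.
\end{proof}

\section{Commutators}\label{S3}

We shall use the following standard results (see \cite{H} and
\cite{SV}). The principal symbols of $B,C\in\Psi^0$ are denoted by
$b,c$.
\begin{enumerate}
\item[({\bf a}$_1$)] The essential norm of $B$ equals $\sup|b|$, and
$b(X)$ lies in the spectrum of $B$. The operator $[B,C]\in\Psi^{-1}$ has
principal symbol $-i\{b,c\}$, and $B':=[A,B]\in\Psi^0$ has principal
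symbol $Lb$.
\item[({\bf a}$_2$)] The operator $e^{itA}Be^{-itA}$ belongs to $\Psi^0$
and has principal symbol $b_t$.
\item[({\bf a}$_3$)]
$\Tr\Pi_\mu B=n^{-1}\mu^n\int_Xb\,\dr m+O(\mu^{n-1})$.
\end{enumerate}
Let $e_j$ be an orthonormal basis with $Ae_j=\la_je_j$, and
$B_{jk}:=(Be_k,e_j)$, so that $B'_{jk}=(\la_j-\la_k)B_{jk}$. We write
$E(J)$ for the spectral projection of $A$ onto a set $J$, and put
$\Pi^\perp:=I-\Pi$ and $N(\mu):=\rank\Pi_\mu$. The trace and
Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Throughout,
$\mu\geq1$, and $K$ stands for various constants independent of $\mu$.

Let $\BC$ be the completion of $\Psi^0$ in the norm
$\|B\|_*:=\|B\|+\|B'\|$. This is a Banach algebra of bounded operators,
closed under taking adjoints. By ({\bf a}$_1$), the principal symbol
extends to a homomorphism on $\BC$, we have
$\sup|b|+\sup|Lb|\leq\|B\|_*$, and the elements with zero symbol are
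compact.

If $\inf J_1-\sup J_2\geq r>0$ then, comparing matrix elements, we get
$$
E(J_1)BE(J_2)=\int_0^\infty e^{-sA}E(J_1)\,B'\,e^{sA}E(J_2)\,\dr s\,.
$$
Consequently, for $B\in\BC$,
\begin{equation}\label{6}
\|E(J_1)BE(J_2)\|\ \leq\ r^{-1}\,\|E(J_1)B'E(J_2)\|\,.
\end{equation}
Taking adjoints, we obtain the same estimate with $J_1$ and $J_2$
interchanged. Write $\Pi=\sum_{l\geq0}P_l$, where $P_0:=E([\mu-1,\mu))$
and $P_l:=E([\mu-2^l,\mu-2^{l-1}))$ for $l\geq1$. By ({\bf a}$_3$) with
$B=I$ and by (\ref{6}),
\begin{equation}\label{7}
\rank P_l\leq K\,2^l\mu^{n-1}\,,\qquad
\|\Pi^\perp BP_l\|\leq2^{1-l}\,\|B\|_*\,.
\end{equation}

For bounded operators define
\begin{gather*}
|B|_\mu:=\mu^{(1-n)/2}\,\|[\Pi,B]\|_2\,,\\
T_\mu(B_1,\dots,B_k):=\mu^{1-n}
\Tr\left(\Pi B_1B_2\cdots B_k\Pi-\Pi B_1\Pi B_2\cdots\Pi B_k\Pi\right).
\end{gather*}
Clearly, $|BC|_\mu\leq\|B\|\,|C|_\mu+|B|_\mu\|C\|$, and hence
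$|e^C|_\mu\leq e^{\|C\|}|C|_\mu$.

\begin{lemma}\label{L2}
Let $B,B_1,\dots,B_k\in\BC$ and $k\geq2$. Then
\begin{enumerate}
\item[(i)] $|B|_\mu\leq K\|B\|_*$, where $K$ depends only on $A$;
\item[(ii)] $|T_\mu(B_1,\dots,B_k)|\leq
k^2\max_j\|B_j\|^{k-2}\,\max_j|B_j|_\mu^2$;
\item[(iii)] if one of the $B_j$ has zero symbol then
$T_\mu(B_1,\dots,B_k)\to0$ as $\mu\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{7}), $\mu^{1-n}\|\Pi^\perp BP_l\|_2^2\leq K2^{-l}\|B\|_*^2$.
Summing over $l$ and doing the same for $B^*$, we get (i). If $B$ is
compact then $\|BP_l\|\to0$ for each fixed $l$, so that $|B|_\mu\to0$ by
dominated convergence.

The operator under the trace in $T_\mu$ is equal to
\begin{equation}\label{8}
\sum_{j=1}^{k-1}\Pi B_1\Pi\cdots B_{j-1}\,(\Pi B_j\Pi^\perp)\,
(\Pi^\perp R_j\Pi)\,,\qquad R_j:=B_{j+1}\cdots B_k\,.
\end{equation}
This implies (ii).

Suppose that $B_i$ is compact. The terms of (\ref{8}) with $j\leq i$ are
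$o(\mu^{n-1})$ in the trace norm, because $B_j$ or $R_j$ is compact. To
treat the others, put $E_r:=E([\mu-r,\mu+r])$. Call a family $Y=Y_\mu$
localized if $\|Y\|_2=O(\mu^{(n-1)/2})$ and
$$
\lim_{r\to\infty}\limsup_{\mu\to\infty}\,\mu^{(1-n)/2}\|Y(I-E_r)\|_2=0\,.
$$
The family $\Pi^\perp R_j\Pi$ is localized by (\ref{7}). If $Y$ is
localized then so are $Y\Pi$ and $YB$ with $B\in\BC$, since (\ref{6})
gives $\|E_rB(I-E_{2r})\|\leq2\|B'\|/r$. Moreover,
$\|YB_i\|_2=o(\mu^{(n-1)/2})$, because $\|E_rB_i\|\to0$ for each $r$.
Thus
$$
\|\Pi^\perp R_j\Pi B_1\Pi\cdots\Pi B_i\|_2=o(\mu^{(n-1)/2})\,.
$$
By (i) and cyclicity of the trace, the terms with $j>i$ also have traces
$o(\mu^{n-1})$.
\end{proof}

\begin{lemma}\label{L3}
If $B,C\in\BC$ then
$\,\mu^{1-n}\Tr\Pi[B,C]\to\int_Xb\,Lc\,\dr m\,$ as $\mu\to\infty$.
\end{lemma}

\begin{proof}
We have
$\Tr\Pi[B,C]=\Tr\Pi B\Pi^\perp C-\Tr\Pi C\Pi^\perp B$. By
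Lemma~\ref{L2}(i), it is therefore enough to consider $B,C\in\Psi^0$.
Put $R:=A[B,C]\in\Psi^0$. Partial summation and ({\bf a}$_3$) give
$$
\Tr\Pi[B,C]=\sum_{\la_j<\mu}\la_j^{-1}R_{jj}
=\frac{-i\mu^{n-1}}{n-1}\int_X\{b,c\}\,\dr m+o(\mu^{n-1})\,.
$$
For $\psi\in C_0^\infty(0,\infty)$, integration by parts in $T^*M$ shows
that
$$
\int\psi(a)\{b,c\}\,\dr x\,\dr\xi=-\int\psi'(a)\,b\,\{a,c\}\,\dr x\,\dr\xi\,.
$$
The function $\{b,c\}$ is homogeneous of degree $-1$, and
$b\{a,c\}=b\dot c$ is homogeneous of degree $0$. Hence
$\int_X\{b,c\}\,\dr m=(n-1)\int_Xb\,\dot c\,\dr m$.
\end{proof}

\section{Factorization}\label{S4}

Given a function $\eta$ on $\R$, denote by $B^\eta$ the matrix with
entries $\eta(\la_j-\la_k)B_{jk}$. If $B\in\Psi^0$ and
$\eta(\om)=\int e^{it\om}g(t)\,\dr t$ with $g\in L_1(\R)$, then
$$
B^\eta=\int_\R g(t)\,e^{itA}Be^{-itA}\,\dr t\,.
$$
The function $t\mapsto e^{itA}Be^{-itA}\in\Psi^0$ is bounded and
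continuous in the norm $\|\cdot\|_*$, as $B'$ and $B''$ are bounded.
Therefore $B^\eta\in\BC$, its symbol is $\eta(L)b$, and
$\|B^\eta\|\leq\|g\|_{L_1}\|B\|$.

Fix an even function $\chi\in C_0^\infty(-1,1)$ such that
$0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]$. For $\eps>0$ let
$\chi_0(\om):=\chi(\om/\eps)$, and let $\chi_\pm$ be equal to $1-\chi_0$
for $\pm\om>0$ and to zero otherwise. Each $C\in\Psi^0$ splits into the
sum
$$
C=C^++C^0+C^-\,,\qquad C^\pm:=C^{\chi_\pm}\,,\quad C^0:=C^{\chi_0}\,.
$$
We have $C^\pm=(C+C'')^\eta$ with $\eta=\chi_\pm/(1+\om^2)$, and this
$\eta$ has an integrable Fourier transform. So all three parts belong to
$\BC$, and their symbols are $\chi_\pm(L)c$ and $\chi_0(L)c$. The norm
$\|C^0\|$ is bounded uniformly in $\eps$. Looking at matrix elements, we
see that
\begin{gather}\label{9}
\Pi C^+\Pi^\perp=0\,,\qquad\Pi^\perp C^-\Pi=0\,,\\
\label{10}
|C^0|_\mu^2\ \leq\ \rho(C;\mu,\eps)+\rho(C^*;\mu,\eps)\,,
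\end{gather}
where
$$
\rho(C;\mu,\eps):=\mu^{1-n}\,
\bigl\|E([\mu,\mu+\eps))\,C\,E([\mu-\eps,\mu))\bigr\|_2^2\,.
$$

Let us denote
$$
\GC_\mu(W):=\mu^{1-n}\left(\Tr\log W_\mu-\Tr\Pi\log W\right).
$$
Here $W$ is either a bounded operator whose closed numerical range lies
in the open right half-plane, or a formal power series
$I+zW_1+z^2W_2+\dots$ with coefficients in $\BC$. In the latter case
\begin{equation}\label{11}
\GC_\mu(W)=\sum_{k\geq2}\frac{(-1)^k}k\,
T_\mu(\underbrace{W-I,\dots,W-I}_{k})\,.
\end{equation}
Limits and splittings of formal series are taken coefficient by
coefficient. The next lemma is the main step of the proof. It involves
no restrictions on $\mu$.

\begin{lemma}\label{L4}
Let $C=zC_1+z^2C_2+\dots$ be a formal series with $C_j\in\Psi^0$, and
let $c$ be its symbol. Then, for each $\eps>0$,
$$
\lim_{\mu\to\infty}\left(\GC_\mu(e^C)-\GC_\mu(e^{C^0})\right)
=\EC_\eps(c):=\frac14\int_Xc\,|L|\bigl(1-\chi_0^2(L)\bigr)c\,\dr m\,.
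$$
\end{lemma}

\begin{proof}
Put $W:=e^{C^+}e^{C^0}e^{C^-}$. The series $W$ and $e^C$ have the same
symbol $e^c$. By (\ref{11}) and Lemma~\ref{L2}(iii),
$\GC_\mu(e^C)-\GC_\mu(W)\to0$. In view of (\ref{9}),
$$
W_\mu=\exp(C^+_\mu)\,\bigl(e^{C^0}\bigr)_\mu\,\exp(C^-_\mu)\,.
$$
Taking determinants, we obtain
$$
\GC_\mu(W)-\GC_\mu(e^{C^0})=-\mu^{1-n}\Tr\Pi(\log W-C)\,.
$$
By the Campbell--Hausdorff formula,
$$
\log W-C=\tfrac12\left([C^+,C^0]+[C^+,C^-]+[C^0,C^-]\right)+R\,,
$$
where each coefficient of $R$ is a finite sum of double commutators
$[B_1,[B_2,B_3]]$ with $B_j\in\BC$. The symbol of $[B_2,B_3]$ is zero,
so $\mu^{1-n}\Tr\Pi R\to0$ by Lemma~\ref{L3}. Applying Lemma~\ref{L3}
and (\ref{4}) to the other three commutators, we find that the required
limit is $\int_Xc\,\eta(L)c\,\dr m$, where
$$
\eta(\om)=-\tfrac12\,\om\left(\chi_-\chi_0+\chi_-^2+\chi_0\chi_-\right)(\om)\,.
$$
This function equals $\frac12|\om|(1-\chi_0^2)$ for $\om<0$ and vanishes
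for $\om>0$. By (\ref{4}), it can be replaced by its even part, which is
$\frac14|\om|(1-\chi_0^2)$.
\end{proof}

Since $|\om|\chi_0^2(\om)\leq\eps$, we have $\EC_\eps(c)\to\EC(c)$ as
$\eps\to0$.

\section{Two-term asymptotics}\label{S5}

We shall call a sequence $\mu_k\to\infty$ \textsl{regular} if
\begin{enumerate}
\item[({\bf R})]
$\ \lim_{\eps\to0}\limsup_{k\to\infty}\rho(C;\mu_k,\eps)=0\,$ for every
$C\in\Psi^0$.
\end{enumerate}

\begin{lemma}\label{L5}
If the periodic points of $\Phi^t$ have measure zero then every sequence
$\mu_k\to\infty$ is regular. For an arbitrary $A$ and each $\delta>0$,
there is a set $S_\delta\subset[1,\infty)$ which meets every interval of
length one in a set of measure at most $\delta$, such that every
sequence $\mu_k\to\infty$ avoiding $S_\delta$ is regular.
\end{lemma}

\begin{proof}
We have $\rho(C;\mu,\eps)\leq\|C\|^2\,w(\mu,\eps)$, where
$$
w(\mu,\eps):=\mu^{1-n}\left(N(\mu+\eps)-N(\mu-\eps)\right).
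$$
If the periodic points have measure zero then
$N(\mu)=c_0\mu^n+c_1\mu^{n-1}+o(\mu^{n-1})$ with some constants
$c_0,c_1$ (see \cite{DG} and \cite[Section 29.1]{H}). In this case
$w(\mu,\eps)\to2nc_0\eps$, which gives ({\bf R}).

In general, ({\bf a}$_3$) implies that
$\int_\mu^{\mu+1}w(s,\eps)\,\dr s\leq K\eps$ for $\eps\leq1$. Hence the
set $\{s\geq1:w(s,4^{-l})>2^{-l}\}$ has measure at most $K2^{-l}$ in
each unit interval. Take for $S_\delta$ the union of these sets over
$l\geq l_0$, with $l_0$ sufficiently large.
\end{proof}

Denote
$$
\DC_\mu(f;B):=\mu^{1-n}\left(\Tr\Pi f(B)-\Tr f(B_\mu)\right),
$$
and let $\Omega_B$ be the closed numerical range of $B$. For holomorphic
$f$, the trace $\Tr f(B_\mu)$ is the sum of $f(\la)$ over the
eigenvalues of $B_\mu$, counted with their algebraic multiplicities.

\begin{theorem}\label{T6}
Let $\mu$ run through a sequence tending to infinity. The following
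statements are equivalent.
\begin{enumerate}
\item[({\bf b}$_1$)] The sequence is regular.
\item[({\bf b}$_2$)] $\DC_\mu(f;B)\to\WC(f;b)$ for every $B\in\Psi^0$
and every function $f$ holomorphic in a neighbourhood of $\Omega_B$.
\item[({\bf b}$_3$)] $\DC_\mu(\varf;B)\to\WC(\varf;b)$ for every
self-adjoint $B\in\Psi^0$ and every convex function $\varf:\R\to\R$. For
fixed $B$, the convergence is uniform on the set of convex functions
with Lipschitz constant at most one.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume ({\bf b}$_1$). We apply Lemma~\ref{L4} to the series
$C=\log(I-zB)$. The coefficient of $z^k$ in $\GC_\mu(e^C)$ is
$k^{-1}\DC_\mu(s^k;B)$. By Lemma~\ref{L1}(i), the corresponding
coefficient in $\EC(c)$ is $k^{-1}\WC(s^k;b)$. By (\ref{11}) and
Lemma~\ref{L2}(ii), the coefficient in $\GC_\mu(e^{C^0})$ is bounded by
$K\max_{j\leq k}|C_j^0|_\mu^2$, with $K$ independent of $\eps$. Letting
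$\mu\to\infty$, then $\eps\to0$, and using (\ref{10}) and ({\bf R}), we
obtain ({\bf b}$_2$) for polynomials.

For $\zeta\notin\Omega_B$ put
$F_\mu(\zeta):=\DC_\mu((s-\zeta)^{-1};B)$, $R:=(B-\zeta)^{-1}$ and
$\tilde R:=(B_\mu-\zeta)^{-1}\Pi$. The identities $\Pi(B-\zeta)R\Pi=\Pi$
and $\Pi^\perp R(B-\zeta)\Pi=0$ give
$$
\Pi R\Pi-\tilde R=\tilde R\,(\Pi B\Pi^\perp)\,R\,(\Pi^\perp B\Pi)\,\tilde R\,.
$$
Therefore, for every bounded operator $B$,
\begin{equation}\label{12}
|F_\mu(\zeta)|\ \leq\ \dist(\zeta,\Omega_B)^{-3}\,|B|_\mu^2\,.
\end{equation}
In our case the functions $F_\mu$ are thus locally uniformly bounded in
the connected set $\mathbb C\setminus\Omega_B$. Their Laurent
coefficients at infinity converge to those of $\WC((s-\zeta)^{-1};b)$.
The latter function is holomorphic in the same set, since $\Omega_B$ is
convex and contains $b(X)$. By Vitali's theorem, $F_\mu$ converges to it
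locally uniformly. Now ({\bf b}$_2$) follows from Cauchy's formula.

Let $B$ be self-adjoint. In order to deal with nonsmooth functions, we
improve (\ref{12}) near the real axis. Put
$\tilde B:=\Pi B\Pi+\Pi^\perp B\Pi^\perp$. Then
$$
B-\tilde B=\sum_l(Z_l+Z_l^*)\,,\qquad Z_l:=\Pi^\perp BP_l\,.
$$
Using (\ref{6}) twice, we get $\|Z_l\|\leq K4^{-l}$, and so
$\|Z_l\|_1\leq K2^{-l}\mu^{n-1}$. Splitting the sum at $l=p$, we
represent $B-\tilde B$ as the sum of two self-adjoint operators, one of
rank at most $K2^p\mu^{n-1}$ and the other of trace norm at most
$K2^{-p}\mu^{n-1}$. Hence, for $\zeta=x+iy$ with $y>0$,
$$
\|(B-\zeta)^{-1}-(\tilde B-\zeta)^{-1}\|_1
\leq K\mu^{n-1}\left(2^py^{-1}+2^{-p}y^{-2}\right).
$$
The left hand side dominates $\mu^{n-1}|F_\mu(\zeta)|$. Choosing $2^p$
comparable with $y^{-1/2}$, we arrive at
\begin{equation}\label{13}
|F_\mu(x+iy)|\leq Ky^{-3/2}\,,\qquad0<y\leq1\,.
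\end{equation}
For $\delta\geq0$ define
$$
\psi_\delta(s):=\frac2\pi\int_\delta^\infty\frac{s^2\,\dr y}{s^2+y^2}
=\frac2\pi\int_\delta^\infty\left(1-y\im\frac1{s-iy}\right)\dr y\,.
$$
Then $\psi_0(s)=|s|$ and
$$
\DC_\mu(\psi_\delta(\cdot-x);B)
=-\frac2\pi\int_\delta^\infty y\,\im F_\mu(x+iy)\,\dr y\,.
$$
By (\ref{13}), this number differs from its value at $\delta=0$ by
$O(\delta^{1/2})$, uniformly in $x$ and $\mu$. For fixed $\delta>0$ it
converges to $\WC(\psi_\delta(\cdot-x);b)$ uniformly in $x\in\Omega_B$,
in view of (\ref{12}) and the convergence of $F_\mu$. Further,
$$
\WC(\psi_\delta(\cdot-x);b)
=\frac12\int_\R\psi_\delta''(x'-x)\,\WC(|\cdot-x'|;b)\,\dr x'\,,
$$
and $\frac12\psi_\delta''(s)=2\pi^{-1}\delta^3(s^2+\delta^2)^{-2}$ is an
approximate identity. Letting $\delta\to0$ and applying
Lemma~\ref{L1}(ii), we conclude that
$$
\DC_\mu(|\cdot-x|;B)\to\WC(|\cdot-x|;b)
\quad\text{uniformly in }x\in\Omega_B\,.
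$$
On the interval $\Omega_B$ a convex function $\varf$ differs from
$\frac12\int_{\Omega_B}|s-x|\,\varf''(\dr x)$ by an affine function, on
which $\DC_\mu$ and $\WC$ vanish. The measure $\varf''$ is finite on
$\Omega_B$, and its mass is at most two if the Lipschitz constant is at
most one. This proves ({\bf b}$_3$).

Conversely, each of ({\bf b}$_2$) and ({\bf b}$_3$) implies that, for
self-adjoint $B\in\Psi^0$,
$$
\mu^{1-n}\|\Pi^\perp B\Pi\|_2^2=\DC_\mu(s^2;B)\to2\,\EC(b)\,.
$$
The coefficient of $z^2$ in Lemma~\ref{L4} with $C=zB$ gives
$$
\mu^{1-n}\left(\|\Pi^\perp B\Pi\|_2^2-\|\Pi^\perp B^0\Pi\|_2^2\right)
\to2\,\EC_\eps(b)\,.
$$
Since $B^0_{jk}=B_{jk}$ for $|\la_j-\la_k|\leq\eps/2$, it follows that
$$
\limsup\rho(B;\mu,\eps/4)\leq2\,\EC(b)-2\,\EC_\eps(b)\,.
$$
The right hand side tends to zero with $\eps$. Thus ({\bf R}) holds for
self-adjoint operators, and therefore for all $C\in\Psi^0$.
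\end{proof}

\begin{corollary}\label{C7}
Let $B$ and $f$ be as in {\rm({\bf b}$_2$)}, or let $B\in\Psi^0$ be
self-adjoint and $f$ be convex. Then, for every $A$,
$$
\lim_{\mu\to\infty}\int_\mu^{\mu+1}|\DC_s(f;B)-\WC(f;b)|\,\dr s=0\,.
$$
If the periodic points have measure zero then $\DC_\mu(f;B)\to\WC(f;b)$
as $\mu\to\infty$.
\end{corollary}

\begin{proof}
The estimates (\ref{12}) and (\ref{13}) do not use regularity, and they
show that $\DC_\mu(f;B)$ is bounded. It remains to combine
Theorem~\ref{T6} with Lemma~\ref{L5}.
\end{proof}

For determinants, one half of the asymptotic formula holds even inside
the clusters.

\begin{theorem}\label{T8}
If $C\in\Psi^0$ is self-adjoint then
$\liminf_{\mu\to\infty}\GC_\mu(e^C)\geq\EC(c)$. Along every regular
sequence, $\GC_\mu(e^C)\to\EC(c)$.
\end{theorem}

\begin{proof}
The operator $C^0$ is also self-adjoint. If $z$ lies in a sufficiently
narrow strip around $\R$ then the closed numerical ranges of $e^{zC}$
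and $e^{zC^0}$ lie in the open right half-plane. Since
$\GC_\mu(W)=\DC_\mu(-\log;W)$, the estimate (\ref{12}) shows that the
holomorphic functions $\GC_\mu(e^{zC})-\GC_\mu(e^{zC^0})$ are locally
uniformly bounded in this strip. By Lemma~\ref{L4} and Vitali's theorem,
they converge to $z^2\EC_\eps(c)$. Take $z=1$. The Berezin inequality
and (\ref{12}) give
$$
0\leq\GC_\mu(e^{C^0})\leq K\,|C^0|_\mu^2\,,
$$
with $K$ independent of $\eps$. Both assertions follow by letting
$\eps\to0$, the second one with the help of (\ref{10}).
\end{proof}

\section{Riemannian manifolds}\label{S6}

Let $M$ be a Riemannian manifold and $A=(I-\Delta)^{1/2}$. We identify
half-densities with functions. Now $X$ is the unit cosphere bundle and
$\Phi^t$ is the geodesic flow. A function $V$ on $M$ will be regarded
both as a multiplication operator and as a function on $X$.

For real $V\in L_2(M)$, the double integral in (\ref{5}) defines
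$\EC(V)\in[0,+\infty]$. In geodesic polar coordinates, its part with
small $|t|$ is comparable with the integral of
$|V(x)-V(y)|^2\dist(x,y)^{-n-1}$ over a neighbourhood of the diagonal.
The other part is bounded by $K\|V\|_{L_2}^2$. Hence
$\EC(V)+\|V\|_{L_2}^2$ is comparable with $\|V\|_{H^{1/2}}^2$.

\begin{theorem}\label{T9}
Let $V$ be a real bounded measurable function on $M$. Then, along every
regular sequence,
\begin{equation}\label{14}
\mu^{1-n}\left(\log\det\,(e^V)_\mu-\Tr\Pi V\right)\ \to\
\frac1{8\pi}\int_\R\int_X(V\circ\Phi^t-V)^2\,\dr m\,\frac{\dr t}{t^2}\,.
\end{equation}
The limit is finite if and only if $V\in H^{1/2}(M)$. Along an arbitrary
sequence $\mu\to\infty$, the lower limit of the left hand side is not
less than the right hand side.
\end{theorem}

\begin{proof}
Choose the $e_j$ real. The local Weyl formula (see
\cite[Section 1.8]{SV}) implies that, uniformly in $x\in M$ and
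$s\geq0$,
\begin{equation}\label{15}
\sum_{s\leq\la_j\leq s+1}\left(e_j(x)^2+\la_j^{-2}|\nabla e_j(x)|^2\right)
\leq K(1+s)^{n-1}\,.
\end{equation}
If $u$ is a smooth function then
$$
(\la_k^2-\la_j^2)\,u_{kj}=\int_M\nabla u\cdot(e_j\nabla e_k-e_k\nabla e_j)\,.
$$
Divide by $\la_k+\la_j$, and apply Bessel's inequality for the
orthogonal systems $\{\la_k^{-1}\nabla e_k\}$ and $\{e_k\}$. This gives
$$
\sum_k(\la_k-\la_j)^2|u_{kj}|^2
\leq2\int_M|\nabla u|^2\left(e_j^2+\la_j^{-2}|\nabla e_j|^2\right).
$$
Together with (\ref{15}), it follows that for $l\geq1$
$$
\mu^{1-n}\|\Pi^\perp VP_l\|_2^2
\leq K\left(2^l\|V-u\|_{L_2}^2+2^{-l}\|\nabla u\|_{L_2}^2\right).
$$
For $l=0$ the left hand side is at most $K\|V\|_{L_2}^2$. Taking
$u=\sum_{\la_j<2^l}(V,e_j)e_j$ and summing over $l$, we obtain
\begin{equation}\label{16}
|V|_\mu^2\leq K\sum_j\la_j\,|(V,e_j)|^2\leq K\|V\|_{H^{1/2}}^2\,.
\end{equation}

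Denote the left hand side of (\ref{14}) by $g_\mu(V)$. With $N=N(\mu)$,
we have
$$
\det\,(e^V)_\mu=\frac1{N!}\int_{M^N}
\bigl|\det(e_j(x_k))_{j,k\leq N}\bigr|^2\,e^{V(x_1)+\dots+V(x_N)}\,.
$$
By H\"older's inequality, $g_\mu$ is a convex functional. This allows us
to approximate $V$ by smooth functions, as in \cite{J}. By (\ref{12})
and (\ref{16}), $g_\mu(V)\leq K\|V\|_{H^{1/2}}^2$, where $K$ depends on
$V$ only through an upper bound for $\sup|V|$.

Let $V\in H^{1/2}$, $u:=e^{\delta\Delta}V$ and $0<\theta<1$. Then $u$ is
smooth, $\sup|u|\leq\sup|V|$, and convexity gives
\begin{align*}
g_\mu(V)&\leq(1-\theta)\,g_\mu\Bigl(\frac u{1-\theta}\Bigr)
+\theta\,g_\mu\Bigl(\frac{V-u}\theta\Bigr),\\
g_\mu((1-\theta)u)&\leq(1-\theta)\,g_\mu(V)
+\theta\,g_\mu\Bigl(\frac{(1-\theta)(u-V)}\theta\Bigr).
\end{align*}
The last term in each line is at most $K_\theta\|V-u\|_{H^{1/2}}^2$. We
apply Theorem~\ref{T8} to the multiples of $u$, let $\delta\to0$ and
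then $\theta\to0$. This proves the theorem for $V\in H^{1/2}$.

Suppose that $V\notin H^{1/2}$. Then $v:=e^V\notin H^{1/2}$. For small
$\kappa>0$ the function $-\log s-\kappa s^2$ is convex on $\Omega_v$.
Hence, by the Berezin inequality,
$$
g_\mu(V)\geq\kappa\,\mu^{1-n}\|\Pi^\perp v\Pi\|_2^2
\geq\kappa\,\mu^{1-n}\|\Pi^\perp v^\eta\Pi\|_2^2
$$
for every $\eta\in C_0^\infty(0,\infty)$ with $0\leq\eta\leq1$. If $u$
is smooth then $\Pi u^\eta\Pi^\perp=0$, and Lemma~\ref{L3} gives
$$
\mu^{1-n}\|\Pi^\perp u^\eta\Pi\|_2^2
=\mu^{1-n}\Tr\Pi[(u^\eta)^*,u^\eta]\to(L\eta^2(L)u,u)\,.
$$
By (\ref{15}), the left hand side is at most $K_\eta\|u\|_{L_2}^2$ for
every bounded function $u$. So this limit relation extends to $u=v$. As
$v$ is real, its spectral measure with respect to $L$ is even, and the
supremum of $(L\eta^2(L)v,v)$ over $\eta$ equals $2\,\EC(v)=+\infty$.
Thus $g_\mu(V)\to+\infty$.
\end{proof}

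We finish with three examples. The last one shows that the restriction
on $\mu$ cannot be removed in general.

\begin{example}\label{E10}
Let $M$ be connected, and let its closed geodesics form a set of measure
zero in $X$. Denote by $\om_n$ the volume of the unit ball in $\R^n$.
Then
$$
\Tr\Pi u=(2\pi)^{-n}\om_n\,\mu^n\int_Mu+o(\mu^{n-1})
$$
for smooth $u$ (see \cite[Section 29.1]{H}). This extends to continuous
$u$, because the remainder in the local Weyl formula is uniformly
$O(\mu^{n-1})$. By Corollary~\ref{C7}, for real $V\in C^\infty(M)$ and
convex $\varf$,
\begin{equation}\label{17}
\sum_\la\varf(\la)=\frac{\om_n\,\mu^n}{(2\pi)^n}\int_M\varf(V)
-\mu^{n-1}\,\WC(\varf;V)+o(\mu^{n-1})\,,
\end{equation}
where $\la$ runs over the eigenvalues of $V_\mu$. If $\varf$ is strictly
convex and $V$ is not constant then $\WC(\varf;V)>0$. So the remainder
in \cite{LS} has the optimal order on each of these manifolds.

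If $V$ is complex-valued and $\varf(z)=|z-z_0|^p$ with $p\geq1$, then
(\ref{17}) holds with the sign $\leq$. Indeed, $\varf$ is a positive
multiple of the average over $\vartheta$ of
$|\re e^{i\vartheta}(z-z_0)|^p$. Jensen's inequality in a Schur basis of
$V_\mu$ gives
$$
\sum_\la|\re e^{i\vartheta}(\la-z_0)|^p
\leq\Tr\bigl|\bigl(\re e^{i\vartheta}(V-z_0)\bigr)_\mu\bigr|^p\,.
$$
We apply (\ref{17}) to the right hand side and integrate in $\vartheta$;
dominated convergence is justified by (\ref{12}) and (\ref{13}). For
these operators and functions, the remainder in \cite[Example 8]{Sa} is
thereby replaced with an explicit nonpositive term.
\end{example}

\begin{example}\label{E11}
Let $M$ be a compact hyperbolic three-manifold, and let $V$ be a real
function with $-\Delta V=(1+r^2)V$ and $\|V\|_{L_2}=1$. The mean value
of $V$ over the geodesic sphere of radius $t$ centred at $x$ is
$V(x)\sin(rt)/(r\sinh t)$. There are only countably many closed
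geodesics. Hence, as $\mu\to\infty$,
$$
\log\det\,(e^V)_\mu=\Tr\Pi V+\frac{\mu^2}{(2\pi)^3}
\int_\R\Bigl(1-\frac{\sin rt}{r\sinh t}\Bigr)\frac{\dr t}{t^2}+o(\mu^2)\,.
$$
\end{example}

\begin{example}\label{E12}
Let $M$ be the round sphere $S^2$ with longitude $\vartheta$. The
operator $A_0:=(\frac14-\Delta)^{1/2}$ equals $l+\frac12$ on the
spherical harmonics of degree $l$. Let $Q_l$ be the projection onto
those of them which are odd in $\vartheta$, and take
$$
A:=A_0+\sum_{l\geq1}2^{-l}Q_l\,,\qquad B:=-i\,\partial_\vartheta A_0^{-1}\,.
$$
The sum is a smoothing operator, so $A\in\Psi^1$. The symbol of the
self-adjoint operator $B$ is invariant under the geodesic flow, and
therefore $\WC(s^2;b)=0$. On the other hand, for
$\mu=l+\frac12+2^{-l-1}$,
$$
\DC_\mu(s^2;B)=\mu^{-1}\sum_{k=1}^l\frac{k^2}{(l+\frac12)^2}\ \to\ \frac13\,.
$$
\end{example}

\end{document}
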